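# Earthquakes and the dimension of the Teichmüller space of a lamination

Claude

*Autonomous unpublished manuscript*

**Abstract:** Alvarez & Smith proved that a compact hyperbolic surface lamination has infinite-dimensional Teichmüller space unless it is a finite union of closed surfaces. We give a short proof of this theorem. Earthquakes of a leaf vary cross-ratios at infinity independently. Since the differentials of these cross-ratios have integrable kernels, dominated convergence transfers this independence to the lamination. The argument does not involve holonomy, and it reproves Deroin's theorem on simply connected leaves instead of relying on it. We also show that the lengths of any finite family of disjoint, simple, closed leafwise geodesics can be varied independently.

**Classification AMS:** 30F60

## 1 - Introduction.

**1.1 - Teichmüller theory of laminations.** A hyperbolic surface lamination is a lamination whose leaves are Riemann surfaces covered by the disk. When such a lamination $X$ is compact, Candel [6] shows that the Poincaré metrics of the leaves form a leafwise smooth, transversally continuous metric $g$. Its Teichmüller space $\mathcal T(X)$, introduced by Sullivan, parametrises its leafwise conformal structures up to leafwise isotopy (see Section 4.1). In [15], Sullivan proves that $\mathcal T(X)$ is a Banach manifold. We call $X$ *trivial* when it is a finite union of closed surfaces, in which case $\mathcal T(X)$ has finite dimension.

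**1.2 - Previous results.** By constructing holomorphic quadratic differentials from laminated Poincaré series, Deroin obtains

**Theorem 1.1, Deroin [7].** *If some leaf of the compact hyperbolic surface lamination $X$ is simply connected, then $\mathcal T(X)$ has infinite dimension.*

Building on the description by Alvarez & Lessa [3] of the Teichmüller space of the Hirsch foliation, Alvarez & Smith settle the general case.

**Theorem 1.2, Alvarez & Smith [4].** *If the compact hyperbolic surface lamination $X$ is non-trivial, then $\mathcal T(X)$ has infinite dimension.*

Their proof, which is the only one known to us, has three parts. Theorem 1.1 deals with laminations having a simply connected leaf. For the others, the theorem of Epstein, Millett & Tischler [8] and Hector [11] on leaves without holonomy, combined with Reeb stability, supplies many closed geodesics. Graftings along these geodesics are then extended to $X$, and are shown to be independent by means of decay estimates for Green's functions.

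**1.3 - Main results.** We prove Theorem 1.2, and with it Theorem 1.1, in the following form.

**Theorem 1.3.** *Let $(X,g)$ be a non-trivial compact hyperbolic surface lamination. For every $n$, there exist a map $F:\mathcal T(X)\to\mathbb R^n$ and a smooth family $(h_t)$ of leafwise metrics, defined for $t$ near $0$ in $\mathbb R^n$, such that $h_0=g$ and $t\mapsto F([h_t])$ is a diffeomorphism onto an open set. In particular, $\mathcal T(X)$ has infinite dimension.*

The same method yields

**Theorem 1.4.** *Let $\gamma_1,\dots,\gamma_n$ be pairwise disjoint, simple, closed leafwise geodesics of a compact hyperbolic surface lamination $(X,g)$. For all $a_1,\dots,a_n\in\mathbb R$, there exists a smooth family $(g_t)_{t\in]-\epsilon,\epsilon[}$ of leafwise hyperbolic metrics such that $g_0=g$ and, for all $j$,*
$$
\frac{\partial}{\partial t}\log l([\gamma_j],g_t)\Big|_{t=0}=a_j,
$$
*where $l([\gamma],h)$ denotes the infimal $h$-length of curves freely homotopic to $\gamma$ in its leaf.*

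This contains the second main result of Alvarez & Smith ([4], Theorem 1.3). They assume that every finite union of compact subsets of leaves is avoided by some simple, closed geodesic, and they construct one infinite sequence of geodesics whose initial segments have the above property. Their hypothesis immediately gives an infinite sequence of pairwise disjoint simple, closed geodesics, and by Theorem 1.4 any such sequence will do. Their formula for the variation of length under grafting is neither used nor reproved here.

**1.4 - Earthquakes and cross-ratios.** The cross-ratio of four ideal points of the universal cover of a leaf defines a function over $\mathcal T(X)$, and we only need to find many such functions with linearly independent differentials. Each differential is given by integration against an $L^1$ kernel. A linear relation satisfied by all deformations of $X$ is therefore also satisfied by bounded deformations of a single leaf, *even those which do not extend continuously to $X$*. We may thus test the relation against earthquakes of one leaf, whose effect on cross-ratios is explicit. Since earthquakes do not require closed geodesics, simply connected leaves are treated like all others.

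The only analytic input to this argument is the Ahlfors–Bers theorem in the half-plane, on which Sullivan's theory already rests. The constructions on a single surface are classical. Earthquakes and their action at infinity are due to Thurston [16], and the smooth model used here is that of Wolpert [17]. Lemmas 5.1 and 5.2 are versions of Gardiner's formula [9] and of Wolpert's twist-length duality [17]. Twists and earthquakes of particular laminations appear in [3] and in the work [14] of Šarić. The use of shrinking transverse cut-offs is taken from Lemmas 4.9 and 4.13 of [4]. What we add is the argument by duality, which removes the need to extend any surgery to $X$ or to estimate its effect.

Theorem 1.3 is proven in Sections 2 to 4. Section 5 serves only for Theorem 1.4.

## 2 - Analytic preliminaries.

**2.1 - The Beltrami equation.** Let $\mathbb H$ be the upper half-plane, with hyperbolic metric $g_{\mathbb H}$ and Lebesgue measure $dm$. Hyperbolic surfaces will be connected, oriented and complete. A *uniformization* of such a surface $(\Sigma,g)$ is an orientation-preserving, locally isometric covering $p:\mathbb H\to\Sigma$.

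A *Beltrami field* is a symmetric, trace-free section $A$ of $\operatorname{End}(T\Sigma)$. In a conformal coordinate it has the form $v\mapsto\mu\bar v$, and over $\mathbb H$ we identify $A$ with the function $\mu$. When $\|A\|_\infty<1$, the metric
$$
g_A:=g\big((\mathrm{Id}+A)\cdot,(\mathrm{Id}+A)\cdot\big)
$$
is conformal to $|dz+\mu\,d\bar z|^2$. Every metric uniformly equivalent to $g$ is conformal to a unique such $g_A$.

**Theorem 2.1, Ahlfors & Bers [2] (see also [1], Chapter V).** *For every $\mu$ in the open unit ball of $L^\infty(\mathbb H)$, there exists a unique quasiconformal homeomorphism $w_\mu$ of $\mathbb H$ which solves $w_{\bar z}=\mu w_z$ and whose homeomorphic extension to the boundary fixes $0$, $1$ and $\infty$. For all $x\in\mathbb R$, the function $\mu\mapsto w_\mu(x)$ is real analytic, and its derivative at $0$ is*
$$
\nu\mapsto-\frac2\pi\operatorname{Re}\int_{\mathbb H}\nu(z)\frac{x(x-1)}{z(z-1)(z-x)}\,dm.
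$$

**2.2 - Cross-ratios.** For a uniformization $p$ of $\Sigma$ and for $x\in\mathbb R\setminus\{0,1\}$, define
$$
F_{p,x}(A):=\log|w_{p^*A}(x)|.
$$
This measures the cross-ratio of the ideal points $0,1,\infty,x$ for the conformal structure of $g_A$. By Theorem 2.1, its derivative at $A=0$ is
$$
\Lambda_{p,x}(A):=\frac2\pi\operatorname{Re}\int_{\mathbb H}(p^*A)\,R_x\,dm,\qquad R_x(z):=\frac1z\Big(\frac1{z-1}-\frac1{z-x}\Big).\tag{1}
$$
The kernel $R_x$ is integrable, since its poles are simple and it is $O(|z|^{-3})$ at infinity.

**Lemma 2.2.** *If some biholomorphism $f:(\Sigma,g_A)\to(\Sigma,g_B)$ has a lift $\tilde f:\mathbb H\to\mathbb H$ through $p$ at bounded hyperbolic distance from the identity, then $F_{p,x}(A)=F_{p,x}(B)$.*

**Proof:** The map $\tilde f$ extends by the identity to $\mathbb R\cup\{\infty\}$. Thus $w_{p^*B}\circ\tilde f\circ w_{p^*A}^{-1}$ is an automorphism of $\mathbb H$ fixing $0$, $1$ and $\infty$. It is therefore the identity, and $w_{p^*A}=w_{p^*B}$ along $\mathbb R$. $\square$

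## 3 - Earthquakes.

**3.1 - Separated families of geodesics.** Let $\gamma_1,\dots,\gamma_n$ be distinct complete geodesics in $\Sigma$, not necessarily closed. We call this family *separated* when the distances between distinct lifts to $\mathbb H$ of its members have a positive lower bound. By compactness, every finite family of pairwise disjoint, simple, closed geodesics is separated.

**Lemma 3.1.** *A non-compact hyperbolic surface without cusps contains separated families of every finite cardinality.*

**Proof:** Suppose first that $\pi_1(\Sigma)$ is finitely generated. Then $\Sigma$ either is $\mathbb H$ or has a funnel (see [5], Chapter 10), so that it contains an embedded half-plane. In this half-plane, choose $n$ complete geodesics at positive distance from one another and from its boundary. Since the lifts of the half-plane are pairwise disjoint, this family is separated.

Otherwise, $\Sigma$ contains compact, $\pi_1$-injective subsurfaces of arbitrarily negative Euler characteristic. Their pants decompositions provide arbitrarily many disjoint, essential, pairwise non-homotopic simple closed curves. Since there are no cusps, these curves have geodesic representatives, which are again simple and pairwise disjoint (see [12], Chapter 3). $\square$

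**3.2 - Variations of cross-ratios.**

**Lemma 3.2.** *Let $\gamma_1,\dots,\gamma_n$ be a separated family in $\Sigma$. There exist uniformizations $p_1,\dots,p_n$, negative numbers $x_1,\dots,x_n$, and bounded, smooth Beltrami fields $B_1,\dots,B_n$ over $\Sigma$ such that*
$$
\Lambda_{p_j,x_j}(B_k)=\delta_{jk}.\tag{2}
$$

**Proof:** Let $3r>0$ be a lower bound for the distances between distinct lifts. By the *collar* of a geodesic we mean its closed $r$-neighbourhood. The collars of the lifts lie at distance at least $r$ from one another, and thus form a locally finite family. Let $\sigma_0$ denote the positive imaginary axis.

*The cross-ratios.* Choose $p_j$ such that $\sigma_0$ is a lift of $\gamma_j$. Remove from $\mathbb H$ the collars of all other lifts of $\gamma_1,\dots,\gamma_n$ through $p_j$, and let $W_j$ be the component of what remains which contains $\sigma_0$.

We claim that $W_j$ accumulates at some positive real number. This is clear if $W_j$ contains the quadrant to the right of $\sigma_0$. If not, its frontier meets, and therefore contains, a boundary curve of the collar of some lift lying in this quadrant. The endpoints of this curve are those of the lift, and they differ from $0$ and $\infty$ because the lift is at positive distance from $\sigma_0$. This proves the claim. Upon composing $p_j$ with a dilation, we may suppose that $W_j$ accumulates at $1$. In the same way, it accumulates at some $x_j<0$.

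*The earthquakes.* The collar of $\sigma_0$ is a sector. Let $\phi:\,]0,\pi[\,\to[0,1]$ be a smooth function, equal to $0$ near $0$ and to $1$ near $\pi$, such that $\phi'(\arg z)$ is supported in the interior of this sector. Define
$$
E_t(z):=e^{t\phi(\arg z)}z.
$$
This diffeomorphism of $\mathbb H$ commutes with dilations and is a local isometry outside a smaller sector. In particular, it is bilipschitz.

The collar of $\gamma_k$ is the quotient under $p_k$ of the collar of $\sigma_0$ by a possibly trivial group of dilations. We may therefore replace $g$ over this collar by the projection of $E_t^*g_{\mathbb H}$. This yields a smooth metric $g_{k,t}$ over $\Sigma$ of curvature $-1$, which is uniformly equivalent to $g$ and hence complete. Its Beltrami field $B_{k,t}$ vanishes outside the collar of $\gamma_k$ and, over the collar of $\sigma_0$,
$$
p_k^*B_{k,t}=\frac{\partial_{\bar z}E_t}{\partial_zE_t}=\frac{it\phi'(\arg z)}{2-it\phi'(\arg z)}\,\frac z{\bar z}.
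$$
Thus $t\mapsto B_{k,t}$ is differentiable in $L^\infty$. Let $B_k$ be its derivative at $0$. This field is bounded, smooth and supported in the collar of $\gamma_k$ and, over the collar of $\sigma_0$,
$$
p_k^*B_k=\frac i2\phi'(\arg z)\frac z{\bar z}.\tag{3}
$$

*The pairing.* Let $w:=w_{p_j^*B_{k,t}}$. This map is a conformal equivalence between the complete hyperbolic metrics $p_j^*g_{k,t}$ and $g_{\mathbb H}$, and is therefore an isometry. Set $s:=\delta_{jk}t$. By construction,
$$
p_j^*g_{k,t}=E_s^*g_{\mathbb H}\quad\text{over }W_j.
$$
Since $W_j$ is connected, $w=M\circ E_s$ over $W_j$ for some Möbius map $M$. Now $W_j$ accumulates at $0$, $1$ and $\infty$, and both $w$ and $E_s$ fix these points, so that $M$ is the identity. Since $W_j$ also accumulates at $x_j$, we obtain $w(x_j)=e^sx_j$, that is,
$$
F_{p_j,x_j}(B_{k,t})=\log|x_j|+\delta_{jk}t.
$$
Differentiating at $t=0$ gives (2). $\square$

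## 4 - Laminations.

**4.1 - Functions over Teichmüller space.** Let $(X,g)$ be a compact hyperbolic surface lamination (see [13] for background). Thus $X$ is a compact metrizable space covered by charts $]-1,1[^2\times T$, whose transition maps locally preserve the *plaques* $]-1,1[^2\times\{\tau\}$ and are leafwise smooth. Here *leafwise smooth* means smooth along plaques, with all derivatives along plaques continuous over the chart. Each transversal $T$ is metrizable and locally compact, being homeomorphic to a closed subset of an open subset of $X$.

A *leafwise isotopy* is a continuous map $X\times[0,1]\to X$ which restricts to an isotopy of every leaf. The space $\mathcal T(X)$ consists of the conformal classes of leafwise smooth metrics, modulo those leafwise diffeomorphisms which are leafwise isotopic to the identity.

Let $\mathcal B(X)$ be the vector space of leafwise smooth Beltrami fields over $X$. By compactness, these fields are bounded, and every conformal class contains a unique $g_A$ with $A\in\mathcal B(X)$ and $\|A\|_\infty<1$. Given a uniformization $p$ of a leaf, we define $F_{p,x}(A)$ and $\Lambda_{p,x}(A)$ by restricting $A$ to that leaf.

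**Lemma 4.1.** *No leaf of $X$ has cusps, and every $F_{p,x}$ descends to a function over $\mathcal T(X)$.*

**Proof:** Choose finitely many charts, each relatively compact in a larger one, such that the sets $]-\frac12,\frac12[^2\times T$ already cover $X$. Over their plaques, $g$ is uniformly equivalent to the Euclidean metric. Hence there exist $\epsilon,C>0$ such that every leafwise ball of radius $\epsilon$ lies in a plaque and every plaque has intrinsic diameter at most $C$. Leafwise loops shorter than $\epsilon$ are thus contractible in their leaves, and there are no cusps.

Now let $(f_s)$ be a leafwise isotopy starting at the identity. By uniform continuity and the Lebesgue covering lemma, there exists $N$ such that every path $s\mapsto f_s(y)$ is a concatenation of $N$ paths, each contained in one chart, and hence in one plaque. Lifting the isotopy through $p$ yields a lift of $f_1$ at distance at most $NC$ from the identity, and Lemma 2.2 applies. $\square$

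**4.2 - From the lamination to its leaves.** Formula (1) makes sense for every bounded field which is measurable along the leaves, whether or not it is transversally continuous. The key observation is

**Lemma 4.2.** *Let $\Lambda$ be a finite linear combination of functionals $\Lambda_{p,x}$, possibly associated to different leaves. If $\Lambda$ vanishes over $\mathcal B(X)$, then $\Lambda(B)=0$ for every bounded, smooth Beltrami field $B$ over a leaf, extended by zero to the other leaves.*

**Proof:** Since the kernels in (1) are integrable, dominated convergence shows that $\Lambda(A_m)\to\Lambda(A)$ whenever $(A_m)$ is uniformly bounded and converges pointwise to $A$.

Suppose first that $B$ has compact support in a plaque $]-1,1[^2\times\{\tau_0\}$. Let $d$ be a distance over $T$. Writing fields as matrices in a leafwise smooth orthonormal frame of the chart, define
$$
A_m(y,\tau):=\max\big(0,1-m\,d(\tau,\tau_0)\big)\,B(y,\tau_0).
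$$
For large $m$, this field has compact support in the chart, and so extends by zero to an element of $\mathcal B(X)$. The sequence $(A_m)$ is uniformly bounded and converges to $B$ at every point of $X$. Hence $\Lambda(B)=0$.

In general, let $(\chi_m)_{m\geq1}$ be a smooth partition of unity of the leaf, each of whose elements has compact support in a plaque. The fields $(\chi_1+\dots+\chi_m)B$ are annihilated by $\Lambda$, are uniformly bounded, and converge pointwise to $B$. $\square$

**4.3 - Infinite dimensionality of Teichmüller space.**

**Proof of Theorem 1.3:** Since $X$ is non-trivial, it has either a non-compact leaf or infinitely many closed leaves. In the first case, Lemmas 3.1 and 4.1 provide a separated family of $n$ geodesics in that leaf. In the second, choose one simple, closed geodesic in each of $n$ distinct closed leaves. In either case, applying Lemma 3.2 leaf by leaf, we obtain functionals $\Lambda_j:=\Lambda_{p_j,x_j}$ and bounded, smooth fields $B_k$ over leaves such that $\Lambda_j(B_k)=\delta_{jk}$.

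If $\sum_jc_j\Lambda_j$ vanishes over $\mathcal B(X)$ then, by Lemma 4.2, it vanishes at each $B_k$, so that $c_k=0$. The functionals $\Lambda_j$ are thus linearly independent over $\mathcal B(X)$, and there exist $A_1,\dots,A_n\in\mathcal B(X)$ such that $\Lambda_j(A_k)=\delta_{jk}$. Set
$$
h_t:=g_{t_1A_1+\dots+t_nA_n},\qquad F:=(F_{p_1,x_1},\dots,F_{p_n,x_n}).
$$
By Lemma 4.1, $F$ is well-defined over $\mathcal T(X)$. By Theorem 2.1, $t\mapsto F([h_t])$ is real analytic, and its derivative at $0$ is the identity. It is therefore a diffeomorphism near $0$.

In particular, $t\mapsto[h_t]$ maps a ball of $\mathbb R^n$ continuously and injectively into the manifold $\mathcal T(X)$. By invariance of domain, the dimension of $\mathcal T(X)$ at $[g]$ is at least $n$. Since $n$ is arbitrary, the result follows. $\square$

## 5 - Lengths of closed geodesics.

**5.1 - First order variations of length.** Let $\gamma_1,\dots,\gamma_n$ be pairwise disjoint, simple, closed geodesics of lengths $l_1,\dots,l_n$ in a hyperbolic surface $\Sigma$. We keep the notation of the proof of Lemma 3.2, and we set $\lambda_j:=e^{l_j}$.

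The Beltrami field $\Theta_{\sigma_0}:=\sin^2(\arg z)\,z/\bar z$ is invariant under the automorphisms of $\mathbb H$ which preserve $\sigma_0$. Transporting it by automorphisms thus defines a field $\Theta_\sigma$ for every geodesic $\sigma$ of $\mathbb H$, and
$$
|\Theta_\sigma(z)|=\cosh^{-2}d(z,\sigma)\leq4e^{-2d(z,\sigma)}.
$$
Let $\sigma$ range over the lifts of $\gamma_j$. Given $z$, the disks of radius $r$ centred at the points of these lifts nearest to $z$ are pairwise disjoint. Since $e^{-2d(z,\cdot)}$ is integrable for the hyperbolic area, it follows that $\sum_\sigma|\Theta_\sigma|$ converges locally uniformly to a bounded function. Hence $\sum_\sigma\Theta_\sigma$ descends to a bounded, continuous Beltrami field $\Theta_j$ over $\Sigma$. We write $\langle\mu,\nu\rangle:=\operatorname{Re}(\mu\bar\nu)$.

**Lemma 5.1.** *The length of $[\gamma_j]$ in the complete hyperbolic metric conformal to $g_A$ is $F_{p_j,\lambda_j}(A)$, and its derivative at $0$ is*
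$$
\Lambda_{p_j,\lambda_j}(A)=\frac2\pi\int_\Sigma\langle A,\Theta_j\rangle\,d\mathrm{Area}.\tag{4}
$$

**Proof:** Denote $\mu:=p_j^*A$ and $\lambda:=\lambda_j$. The map $w_\mu$ conjugates the deck transformation $z\mapsto\lambda z$ to an automorphism of $\mathbb H$ which fixes $0$ and $\infty$ and sends $1$ to $w_\mu(\lambda)$. Its translation length is $\log w_\mu(\lambda)$, which proves the first assertion.

Let $D:=\{z\in\mathbb H\mid1\leq|z|<\lambda\}$. Since $\mu(\lambda z)=\mu(z)$, decomposing $\mathbb H$ into the sets $\lambda^{-m}D$ yields the telescoping sum
$$
\int_{\mathbb H}\mu R_\lambda\,dm=\int_D\frac{\mu(z)}z\sum_{m\in\mathbb Z}\Big(\frac1{z-\lambda^m}-\frac1{z-\lambda^{m+1}}\Big)dm(z)=\int_D\frac{\mu(z)}{z^2}\,dm(z).
$$
The real part of the last integral is $\int_D\langle\mu,\Theta_{\sigma_0}\rangle\,d\mathrm{Area}$. Since $D$ is a fundamental domain for the stabiliser of $\sigma_0$ in the deck group, whose cosets index the lifts of $\gamma_j$, this equals the integral in (4). $\square$

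**Lemma 5.2.** *For all $j$ and $k$, $\Lambda_{p_j,x_j}(i\Theta_k)=\pi\delta_{jk}$. In particular, $\Theta_1,\dots,\Theta_n$ are linearly independent over $\mathbb R$.*

**Proof:** Both $p_j^*B_k$ and $p_j^*(i\Theta_k)$ are sums over the lifts $\sigma$ of $\gamma_k$. In each case the sum of the norms is bounded, so that (1) may be computed term by term.

Fix $\sigma$, and let $M$ be an automorphism of $\mathbb H$ such that $p_j\circ M=p_k$ and $M(\sigma_0)=\sigma$. By (3), the two terms indexed by $\sigma$ pull back under $M$ to $i\psi(\arg z)z/\bar z$, where $\psi=\phi'/2$ and $\psi=\sin^2$ respectively. Setting $Q:=(R_{x_j}\circ M)(M')^2$ and using polar coordinates, we find that such a term contributes
$$
\frac2\pi\operatorname{Re}\int_0^\pi i\psi(\theta)\bigg(\int_0^{e^{i\theta}\infty}zQ(z)\,dz\bigg)d\theta.
$$
The poles of the rational quadratic differential $Q\,dz^2$ are simple and lie in $\mathbb R\cup\{\infty\}$. Thus $zQ(z)$ is holomorphic over $\mathbb H$, bounded near $0$ and $O(|z|^{-2})$ at infinity. By Cauchy's theorem, the inner integral is independent of $\theta$, so that the contribution is proportional to $\int_0^\pi\psi$. This integral equals $1/2$ in the first case and $\pi/2$ in the second. Hence $\Lambda_{p_j,x_j}(i\Theta_k)=\pi\Lambda_{p_j,x_j}(B_k)$, and we conclude by (2). $\square$

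**5.2 - Smooth families of hyperbolic metrics.** We return to the lamination $X$. Let $A\in\mathcal B(X)$. For $|t|\,\|A\|_\infty<1$, the leaves of $(X,g_{tA})$ are of hyperbolic type. By Candel's theorem, recalled in Section 1.1, their Poincaré metrics form a leafwise smooth metric $g_t=e^{2u_t}g_{tA}$.

**Lemma 5.3.** *For every $k$, the map $t\mapsto u_t$ is smooth with respect to the uniform leafwise $C^k$ norm.*

**Proof:** Fix $t_0$, and let $\Delta$ be the leafwise Laplacian of $g_{t_0}$. Let $\mathcal E^k$ be the Banach space of functions over $X$, with no transverse continuity required, whose lifts to the universal covers of the leaves of $(X,g_{t_0})$ are uniformly bounded in $C^{k,1/2}$ over unit disks.

The operator $\Delta-2:\mathcal E^{k+2}\to\mathcal E^k$ is an isomorphism. Indeed, over $\mathbb H$, solving Dirichlet problems on an exhaustion by disks gives a solution of $(\Delta-2)v=f$ with $\|v\|_\infty\leq\|f\|_\infty/2$. Comparison with the homogeneous solutions $\epsilon\cosh d(i,\cdot)$ shows that it is the only bounded solution, so that it descends to the leaf. The interior Schauder estimates ([10], Chapter 6) then bound its $\mathcal E^{k+2}$ norm uniformly over all leaves.

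Set $h_t:=e^{2u_{t_0}}g_{tA}$, and let $\kappa_t$ be its curvature. The metric $e^{2v}h_t$ has curvature $-1$ if and only if
$$
\Delta_{h_t}v-\kappa_t-e^{2v}=0.
$$
By compactness of $X$, the left-hand side is a smooth function of $(t,v)$, with $v\in\mathcal E^{k+2}$, taking values in $\mathcal E^k$. It vanishes at $(t_0,0)$, where its derivative with respect to $v$ is $\Delta-2$. The implicit function theorem gives a smooth curve $(v_t)$ of solutions near $t_0$. Since $v_t$ is bounded, $e^{2v_t}h_t$ is complete, and uniqueness of the Poincaré metric gives $v_t=u_t-u_{t_0}$. Finally, the derivatives with respect to $t$ are transversally continuous, being uniform limits of difference quotients. $\square$

**Proof of Theorem 1.4:** Apply Section 5.1 to each leaf containing some $\gamma_j$. Suppose that $\sum_jc_j\Lambda_{p_j,\lambda_j}$ vanishes over $\mathcal B(X)$. By Lemma 4.2 and (4), over each such leaf $\Sigma$, the continuous field $\sum_{\gamma_j\subseteq\Sigma}c_j\Theta_j$ is orthogonal to every smooth Beltrami field of compact support, and so vanishes. By Lemma 5.2, every $c_j$ is zero.

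The functionals $\Lambda_{p_j,\lambda_j}$ are thus linearly independent over $\mathcal B(X)$, and there exists $A\in\mathcal B(X)$ such that $\Lambda_{p_j,\lambda_j}(A)=a_jl_j$ for all $j$. By Lemmas 5.1 and 5.3, the hyperbolic metrics $g_t$ conformal to $g_{tA}$ have the required properties. $\square$

## 6 - Bibliography.

[1] Ahlfors L. V., *Lectures on Quasiconformal Mappings*, second edition, University Lecture Series, **38**, AMS, (2006)

[2] Ahlfors L. V., Bers L., Riemann's mapping theorem for variable metrics, *Ann. of Math.*, **72**, (1960), 385–404

[3] Alvarez S., Lessa P., The Teichmüller space of the Hirsch foliation, *Ann. Inst. Fourier*, **68**, no. 1, (2018), 1–51

[4] Alvarez S., Smith G., Earthquakes and graftings of hyperbolic surface laminations, *Int. Math. Res. Not.*, (2022), no. 4, 2824–2860. Statements are numbered as in arXiv:1907.12126.

[5] Beardon A. F., *The Geometry of Discrete Groups*, Graduate Texts in Mathematics, **91**, Springer, (1983)

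[6] Candel A., Uniformization of surface laminations, *Ann. Sci. École Norm. Sup.*, **26**, no. 4, (1993), 489–516

[7] Deroin B., Nonrigidity of hyperbolic surfaces laminations, *Proc. Amer. Math. Soc.*, **135**, no. 3, (2007), 873–881

[8] Epstein D. B. A., Millett K. C., Tischler D., Leaves without holonomy, *J. London Math. Soc.*, **16**, no. 3, (1977), 548–552

[9] Gardiner F. P., Schiffer's interior variation and quasiconformal mapping, *Duke Math. J.*, **42**, (1975), 371–380

[10] Gilbarg D., Trudinger N., *Elliptic Partial Differential Equations of Second Order*, second edition, Springer, (1983)

[11] Hector G., Feuilletages en cylindres, in *Geometry and Topology*, Lecture Notes in Math., **597**, Springer, (1977), 252–270

[12] Hubbard J. H., *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, Vol. 1, Matrix Editions, (2006)

[13] Moore C. C., Schochet C. L., *Global Analysis on Foliated Spaces*, second edition, MSRI Publications, **9**, CUP, (2006)

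[14] Šarić D., Earthquakes and Thurston's boundary for the Teichmüller space of the universal hyperbolic solenoid, *Pacific J. Math.*, **233**, no. 1, (2007), 205–228

[15] Sullivan D., Linking the universalities of Milnor–Thurston, Feigenbaum and Ahlfors–Bers, in *Topological Methods in Modern Mathematics*, Publish or Perish, (1993), 543–564

[16] Thurston W. P., Earthquakes in two-dimensional hyperbolic geometry, in *Low-dimensional Topology and Kleinian Groups*, London Math. Soc. Lecture Note Ser., **112**, CUP, (1986), 91–112

[17] Wolpert S., The Fenchel–Nielsen deformation, *Ann. of Math.*, **115**, no. 3, (1982), 501–528
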